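\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\overline\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Diff}{Diff}
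\DeclareMathOperator{\SU}{SU}

\title{Quasi-analytic Vectors and Integrability\\
for Infinite Dimensional Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected, simply connected Lie group modeled on a locally
convex space, with Lie algebra $\g$ and an exponential function. We show that
a continuous positive functional $\lambda$ on $U_\C(\g)$ comes from a unique
cyclic unitary representation of $G$ whenever Carleman's condition
$\sum_n|\lambda(x^{2n})|^{-1/2n}=\infty$ holds for each $x\in\g$. In
particular, every positive analytic functional is integrable. No
Baker--Campbell--Hausdorff (BCH) property, regularity, completeness or
uniformity in $x$ is required.

If $G$ satisfies the Trotter formula, as Banach--Lie groups and diffeomorphism
groups of compact manifolds do, it suffices to check the condition on a set
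generating a dense subalgebra. If the condition holds uniformly on compact
sets, the exponential function is not needed. The same results hold for
$*$-representations generated by quasi-analytic vectors. An example for
$\SU_2(\C)$ shows that the growth condition is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a $1$-connected (connected and simply connected) Lie group modeled
on a locally convex space, and let $\g$ be its Lie algebra. A unitary
representation $(\pi,\cH)$ of $G$ induces a representation $\dd\pi$ of $\g$ by
skew-symmetric operators on the space $\cH^\infty$ of smooth vectors. Each
$v\in\cH^\infty$ then defines a positive functional
$D\mapsto\la\dd\pi(D)v,v\ra$ on the complex enveloping algebra $U_\C(\g)$. We
study the two converse problems formulated by Neeb in \cite{Ne11}:
\begin{description}
\item[\rm(IR)] Decide whether a $*$-representation $\rho$ of $\g$ on a dense
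subspace $\cD$ of a Hilbert space $\cH$ is \emph{integrable}, i.e., whether
$\cD\subseteq\cH^\infty$ and $\rho(x)=\dd\pi(x)|_\cD$, $x\in\g$, for some
unitary representation $(\pi,\cH)$ of $G$.
\item[\rm(IF)] Decide whether a positive functional $\lambda$ on $U_\C(\g)$ is
\emph{integrable}, i.e., of the form $\lambda(D)=\la\dd\pi(D)v,v\ra$ for a
smooth vector $v$ of a unitary representation $\pi$ of $G$.
\end{description}

For $G=\R^k$, Problem (IF) is the Hamburger moment problem. Nussbaum
\cite{Nu65} proved that it has a unique solution if \emph{Carleman's condition}
\begin{equation}\label{eq:C}
\sum_{n=1}^\infty|\lambda(x^{2n})|^{-1/2n}=\infty \tag{C}
\end{equation}
holds for the elements $x$ of a basis. For finite dimensional $G$, Nelson's
work \cite{Nel59} was followed by the theorem of Flato, Simon, Snellman and
Sternheimer \cite{FSSS72} that $\rho$ is integrable if $\cD$ consists of
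analytic vectors for the elements of a basis. Simon \cite{Si72} replaced the
basis by a set of Lie generators.

In infinite dimensions the known criteria of this type concern BCH--Lie
groups. Neeb calls a continuous functional $\lambda$ \emph{analytic} if
$\sum_n\lambda(x^n)/n!$ converges on a $0$-neighborhood of $\g$. He proves
that positive analytic functionals are integrable if $G$ is a Banach--Lie
group. For BCH--Lie groups he obtains this under an additional uniform bound
on all translates of $\lambda$ (\cite[Thm.~6.10, Cor.~6.11]{Ne11}), and he
solves (IR) for equianalytic domains (\cite[Thm.~6.8]{Ne11}). Neeb and
Salmasian treat Fr\'echet--BCH--Lie supergroups and \emph{strongly analytic}
functionals, for which all series $\sum_n\lambda(D_1x^nD_2)/n!$ converge on a
common $0$-neighborhood (\cite[Thm.~7.3]{NS13b}). For Banach--Lie groups,
Merigon \cite{Me11} needs analyticity only for the elements of finitely many
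closed subspaces whose direct sum is $\g$. Beyond the BCH class there is
Toledano Laredo's theorem \cite{TL99}. Its hypothesis is of a different kind,
namely commutator estimates with respect to an auxiliary selfadjoint operator.

Our main result extends the analytic criteria in three directions: the class
of groups, the admissible growth, and the set of elements of $\g$ on which the
growth has to be tested.

\medskip
\noindent{\bf Main Theorem.} {\it Let $G$ be a $1$-connected Lie group and
$\lambda$ a continuous positive functional on $U_\C(\g)$. Assume one of the
following:
\begin{description}
\item[\rm(a)] $G$ has an exponential function and \eqref{eq:C} holds for every
$x\in\g$.
\item[\rm(b)] $G$ has the Trotter property and the elements satisfying
\eqref{eq:C} generate a dense Lie subalgebra of $\g$.
\item[\rm(c)] $\sum_n\big(\sup_{x\in K}|\lambda(x^{2n})|\big)^{-1/2n}=\infty$
for every compact subset $K\subseteq\g$.
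\end{description}
Then $\lambda$ is integrable, and it determines the matrix coefficient
$\la\pi(g)v,v\ra$ uniquely.}
\medskip

The existence of an exponential function is a standing assumption in
\cite{Ne11}. In that framework, (a) shows that \emph{every} positive analytic
functional is integrable. Han and Saluta \cite{HS26} recently constructed a
Lie group with complete model space and no exponential function. Part (c)
covers analytic functionals for such groups as well
(Corollary~\ref{cor:analytic}). By (b), two numerical sequences suffice to
test the hypothesis for the universal cover of $\Diff_+(\mathbb S^1)$
(Example~\ref{ex:diff}). The corresponding solution of (IR) is
Theorem~\ref{thm:IR}. It requires $\cD$ only to be \emph{generated}, as a
$\g$-module, by quasi-analytic vectors. We do not know whether the assumptions
on $G$ in (a) and (b) can be dropped (Problem~\ref{prob}).

The paper is organized as follows. Section~\ref{sec:2} fixes the notation. In
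Section~\ref{sec:3} we reduce (IR) to lifting paths in $G$ to the unitary
group. This is the classical method of product integrals, used in \cite{Mil84}
for regular Lie groups and in \cite{TL99} for representations. The lifts are
constructed in Section~\ref{sec:4}, where weak solutions of the relevant
Schr\"odinger equation are regularized by a Laplacian that moves with the
path. As a first consequence, Merigon's covariance criterion
\cite[Thm.~1]{Me11} extends from Banach--Lie groups to all groups with an
exponential function. Section~\ref{sec:5} contains the key estimate, which
shows that Carleman's condition for a single element $x$ forces covariance
under its one-parameter group. Section~\ref{sec:6} provides a substitute when
there is no such group. The main results are derived in Section~\ref{sec:7},
where we also discuss their sharpness.

\section{Lie groups and quasi-analytic vectors}\label{sec:2}

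Lie groups are modeled on Hausdorff locally convex spaces, not necessarily
complete, as in \cite{Ne06,Ne11}. A \emph{path} is a smooth map
$\gamma\colon[0,1]\to G$ with $\gamma(0)=\one$. For a smooth curve $\gamma$ we
write $\delta\gamma=\gamma^{-1}\gamma'$ and
$\delta^r\gamma=\Ad(\gamma)\delta\gamma$ for the logarithmic derivatives. For
pointwise products and inverses, and for $y\in\g$,
\begin{equation}\label{eq:log}
\begin{gathered}
\delta(\gamma_1\gamma_2)=\Ad(\gamma_2)^{-1}\delta\gamma_1+\delta\gamma_2,
\qquad\delta(\gamma^{-1})=-\delta^r\gamma,\\
(\Ad(\gamma)y)'=[\delta^r\gamma,\Ad(\gamma)y].
\end{gathered}
\end{equation}

\begin{defn}
We call $x\in\g$ \emph{exponentiable} if there is a (necessarily unique)
smooth one-parameter group $\gamma_x\colon\R\to G$ with $\gamma_x'(0)=x$. We
say that $G$ \emph{has an exponential function} if every $x$ is exponentiable
and $\exp x:=\gamma_x(1)$ is smooth. If, in addition,
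\[\lim_{n\to\infty}\big(\exp(tx/n)\exp(ty/n)\big)^n=\exp(t(x+y))
\quad\text{for }x,y\in\g,\]
uniformly for $t$ in compact sets, then $G$ has the \emph{Trotter property}.
\end{defn}

Locally exponential groups (in particular BCH--Lie groups), diffeomorphism
groups of compact manifolds, and covering groups of these have the Trotter
property (\cite{NS13a}).

\begin{defn}
A \emph{$*$-representation} $(\rho,\cD)$ is a representation of $\g$ by
skew-symmetric operators on a complex pre-Hilbert space $\cD$. It extends to
the $*$-algebra $U_\C(\g)$, where $x^*=-x$ for $x\in\g$. We write $\cH$ for
the completion of $\cD$ and $\br(x)$ for the closure of $\rho(x)$. We call
$\rho$ \emph{continuous} if all maps
\[\g^n\to\cH,\quad(x_1,\dots,x_n)\mapsto\rho(x_1\cdots x_n)w,
\qquad n\in\N,\ w\in\cD,\]
are continuous. Continuity of functionals on $U_\C(\g)$ is defined in the same
way. A subset $Q\subseteq\cD$ \emph{generates} $\cD$ if $\rho(U_\C(\g))Q$
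spans $\cD$.
\end{defn}

Integrable representations are continuous. If $\g$ is Fr\'echet, the case
$n=1$ already implies continuity (\cite[Lemma~4.4]{Ne11}).
{\bf From now on $(\rho,\cD)$ is a continuous $*$-representation of $\g$.}

\begin{defn}
A vector $v\in\cD$ is \emph{quasi-analytic for $x\in\g$} if
$\sum_{n\ge1}\|\rho(x)^nv\|^{-1/n}=\infty$, with $1/0:=\infty$. It is
\emph{analytic for $x$} if $\|\rho(x)^nv\|\le C^nn!$ for some $C$ and all
$n\ge1$. It is \emph{uniformly quasi-analytic} if
\[\sum_{n\ge1}\Big(\sup_{x\in K}\|\rho(x)^nv\|\Big)^{-1/n}=\infty
\quad\text{for every compact }K\subseteq\g.\]
\end{defn}

These conditions are unchanged if $v$ is rescaled. For $\|v\|=1$, H\"older's
inequality (or the log-convexity of $n\mapsto\|\rho(x)^nv\|$) shows that
$\|\rho(x)^nv\|^{1/n}$ is non-decreasing in $n$.

\begin{thm}[Denjoy--Carleman; {\cite[Thm.~1.3.8]{Ho90}}]\label{thm:DC}
Let $(b_n)$ be positive and non-decreasing with $\sum_n1/b_n=\infty$. Let
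$f\in C^\infty([-T,T])$ satisfy $|f^{(n)}|\le(Cb_n)^n$ for $n\ge1$. If
$f^{(n)}(0)=0$ for all $n\ge0$, then $f=0$.
\end{thm}

\begin{lem}\label{lem:seq}
If $(a_n)$ is non-negative and non-decreasing with $\sum_n1/a_n=\infty$, then
$\sum_n1/(n+a_{kn})=\infty$ for every $k\in\N$.
\end{lem}

\begin{proof}
By monotonicity, $\sum_n1/a_{kn}=\infty$. This proves the claim if $a_{kn}>n$
for all large $n$. Otherwise $a_{kn}\le n$ for infinitely many $n$, and for
each of them the terms with index in $(n/2,n]$ add up to at least $1/4$.
\end{proof}

\section{Lifts of paths}\label{sec:3}

In this section we show that $\rho$ is integrable as soon as every path in $G$
can be lifted to the unitary group of $\cH$.

\begin{defn}
(a) Let $\cD^1\supseteq\cD$ be the space of all
$w\in\bigcap_{z\in\g}\dom\br(z)$ for which $z\mapsto\br(z)w$ is continuous.
This map is linear because $\la\br(z)w,w'\ra=-\la w,\rho(z)w'\ra$ for
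$w'\in\cD$.

(b) A unitary operator $V$ \emph{implements} $g\in G$ if
$V\br(z)V^{-1}=\br(\Ad(g)z)$ for all $z\in\g$. Then $V\cD^1=\cD^1$. Taking
closures, we see that $V$ implements $g$ if both $(V,g)$ and $(V^{-1},g^{-1})$
satisfy
\begin{equation}\label{eq:impl}
Vw\in\dom\br(z),\quad\br(z)Vw=V\rho(\Ad(g)^{-1}z)w
\qquad(z\in\g,\ w\in\cD).
\end{equation}

(c) A \emph{lift} of a path $\gamma$ is a strongly continuous family
$(U(t))_{0\le t\le1}$ of unitary operators such that $U(t)$ implements
$\gamma(t)$ and, for $w\in\cD$,
\begin{equation}\label{eq:lift}
U(t)w=w+\int_0^tU(r)\br(\delta\gamma(r))w\,dr.
\end{equation}
\end{defn}

\begin{lem}\label{lem:group}
For every lift, \eqref{eq:lift} holds for all $w\in\cD^1$. Pointwise inverses
and products of lifts are lifts of the inverse and product paths. A path has
at most one lift.
\end{lem}

\begin{proof}
For $w\in\cD^1$ and $w'\in\cD$ we have
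\[\frac{d}{dt}\la U^{-1}w,w'\ra=\la w,U\rho(\delta\gamma)w'\ra
=\la w,\br(\delta^r\gamma)Uw'\ra=-\la U^{-1}\br(\delta^r\gamma)w,w'\ra.\]
By \eqref{eq:log}, $U^{-1}$ is therefore a lift of $\gamma^{-1}$, and it
satisfies \eqref{eq:lift} on $\cD^1$. The same argument applied to $U^{-1}$
gives the first assertion. For lifts $U_j$ of $\gamma_j$ we have
$U_2(t)w\in\cD^1$, so the product rule yields
\[(U_1U_2w)'=U_1\br(\delta\gamma_1)U_2w+U_1U_2\br(\delta\gamma_2)w
=U_1U_2\br(\delta(\gamma_1\gamma_2))w.\]
If $\gamma_1=\gamma_2$, then $U_1^{-1}U_2$ lifts the constant path, and hence
equals $\one$ by \eqref{eq:lift}.
\end{proof}

We shall repeatedly use the following consequence of \eqref{eq:lift}:
\begin{equation}\label{eq:est}
\|U(t)w-w\|\le\sup_{0\le r\le1}\|\rho(\delta\gamma(r))w\|\qquad(w\in\cD).
\end{equation}

\begin{lem}\label{lem:limit}
Let $(\gamma_i)$ be a net of paths with lifts $U_i$, and let $\gamma$ be a
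path. If $\gamma_i\to\gamma$ and $\delta\gamma_i\to\delta\gamma$ uniformly,
then $\gamma$ has a lift.
\end{lem}

\begin{proof}
Since $\Ad$ is continuous and $[0,1]$ is compact, \eqref{eq:log} shows that
$\delta(\gamma_j^{-1}\gamma_i)$ and $\delta(\gamma_j\gamma_i^{-1})$ tend to
$0$ uniformly. Apply \eqref{eq:est} to $U_j^{-1}U_i$ and $U_jU_i^{-1}$. It
follows that $U_i(t)$ and $U_i(t)^{-1}$ converge strongly, uniformly in $t$.
The limits are unitary operators $U(t)$ and $U(t)^{-1}$. The relation
\eqref{eq:lift} passes to the limit, and so does \eqref{eq:impl} because
$\br(z)$ is closed.
\end{proof}

\begin{lem}\label{lem:var}
Let $H\colon[0,1]^2\to G$ be smooth, and suppose that each $H(s,\cdot)$ is a
path with a lift $U_s$. Put $c(s):=H(s,1)$. Then
\[\frac{d}{ds}U_s(1)w=U_s(1)\br(\delta c(s))w\qquad\text{for }w\in\cD^1.\]
\end{lem}

\begin{proof}
Fix $s$. The path $\beta_h(t):=H(s,t)^{-1}H(s+h,t)$ has the lift
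$V_h:=U_s^{-1}U_{s+h}$, and $\beta_0\equiv\one$. Put
$\zeta(t):=\partial_h|_{h=0}\beta_h(t)\in\g$, so that $\zeta(0)=0$ and
$\zeta(1)=\delta c(s)$. In a chart around $\one$ we have
$\delta\beta_h=\theta(\beta_h)\partial_t\beta_h$, where $\theta$ is the left
Maurer--Cartan form. As $\partial_t\beta_0=0$, it follows that
$h^{-1}\delta\beta_h\to\zeta'$ uniformly for $h\to0$. By \eqref{eq:est},
$V_h(t)\to\one$ strongly, uniformly in $t$. Therefore
\[\frac{V_h(1)w-w}{h}=\int_0^1V_h(t)\br\big(h^{-1}\delta\beta_h(t)\big)w\,dt
\ \longrightarrow\ \int_0^1\br(\zeta'(t))w\,dt=\br(\delta c(s))w.\qedhere\]
\end{proof}

\begin{prop}\label{prop:lift}
If $G$ is $1$-connected and every path has a lift, then $\rho$ integrates to a
continuous unitary representation $(\pi,\cH)$ of $G$.

Moreover, let $\pi'$ be a unitary representation on a Hilbert space
$\cH'\supseteq\cH$ with $\cD\subseteq(\cH')^\infty$ and
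$\dd\pi'(x)|_\cD=\rho(x)$ for $x\in\g$. Then $\pi'(g)|_\cH=\pi(g)$ for all
$g\in G$.
\end{prop}

\begin{proof}
{\bf Step 1:} Let $\kappa\colon W\to G$ be the inverse of a chart, where
$W\subseteq\g$ is an open convex $0$-neighborhood and $\kappa(0)=\one$. For
$g\in\kappa(W)$ put $\pi(g):=U(1)$, where $U$ lifts a path in $\kappa(W)$
ending in $g$. Lemma~\ref{lem:var}, applied to affine homotopies in $W$, shows
that this does not depend on the path. By Lemma~\ref{lem:group},
$\pi(gh)=\pi(g)\pi(h)$ for $g,h$ near $\one$.

According to the Monodromy Principle (\cite[Ch.~3, \S6, Lemma~1]{Bou89}), a
local homomorphism from a $1$-connected Lie group to an abstract group agrees
near $\one$ with a global homomorphism. After shrinking $W$, we may thus regard
$\pi$ as a unitary representation of $G$. Each $\pi(g)$ implements $g$, since
this holds on the generating set $\kappa(W)$.

{\bf Step 2:} Applying \eqref{eq:est} to the paths $t\mapsto\kappa(tx)$, we see
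that $\pi(\kappa(x))w\to w$ as $x\to0$, for $w\in\cD$. Hence $\pi$ is
continuous. If $U$ lifts a path $\gamma$ in $\kappa(W)$, then
$r\mapsto U(tr)$ lifts $r\mapsto\gamma(tr)$, so $U(t)=\pi(\gamma(t))$. By left
translation we obtain, for every smooth curve $\gamma$ and $w\in\cD$,
\begin{equation}\label{eq:orbit}
\frac{d}{dt}\pi(\gamma)w=\pi(\gamma)\rho(\delta\gamma)w
=\br(\delta^r\gamma)\pi(\gamma)w.
\end{equation}
The maps $F_n(g,x_1,\dots,x_n):=\pi(g)\rho(x_1\cdots x_n)w$, $n\ge0$, are
continuous. By \eqref{eq:orbit}, the derivative of $F_n$ in the direction
$(g.y,y_1,\dots,y_n)$ is
\[F_{n+1}(g,y,x_1,\dots,x_n)+\sum_{j=1}^nF_n(g,x_1,\dots,y_j,\dots,x_n).\]
Thus, if all $F_n$ are $C^k$, then they are all $C^{k+1}$. In particular $F_0$
is smooth, so $w\in\cH^\infty$ and $\dd\pi(x)w=\rho(x)w$.

{\bf Step 3:} For $h\in(\cH')^\infty$, the identity
$\la\dd\pi'(z)h,w'\ra=-\la h,\br(z)w'\ra$ holds for $w'\in\cD$, hence for
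$w'\in\dom\br(z)$. Together with \eqref{eq:orbit}, this shows that
$\la\pi'(\gamma)w,\pi(\gamma)w\ra$ is constant along every smooth curve, for
$w\in\cD$. So $\la\pi'(g)w,\pi(g)w\ra=\|w\|^2$ for all $g$, which means that
$\pi'(g)w=\pi(g)w$.
\end{proof}

\subsection*{Covariant elements}

\begin{defn}
An exponentiable element $x\in\g$ is \emph{covariant} if $\rho(x)$ is
essentially skew-adjoint and $e^{t\br(x)}$ implements $\gamma_x(t)$ for every
$t\in\R$.
\end{defn}

\begin{lem}\label{lem:onepar}
An exponentiable element $x$ is covariant if and only if $\gamma_x|_{[0,1]}$
has a lift. In this case the lift is $e^{t\br(x)}$.
\end{lem}

\begin{proof}
If $x$ is covariant, then $e^{t\br(x)}$ is a lift. Conversely, a lift $U$
satisfies $(Uw)'=\br(x)Uw$ for $w\in\cD$. If $\rho(x)^*h=\pm h$, this implies
$\la U(t)w,h\ra=e^{\pm t}\la w,h\ra$. Hence $U(1)^{-1}h=e^{\pm1}h$, and so
$h=0$. Thus $\rho(x)$ is essentially skew-adjoint and $U(t)=e^{t\br(x)}$. The
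group law extends the covariance from $[0,1]$ to $\R$.
\end{proof}

\begin{prop}\label{prop:trotter}
If $G$ has the Trotter property, then the covariant elements form a closed Lie
subalgebra $\mathfrak c$ of $\g$.
\end{prop}

\begin{proof}
Clearly $\R\mathfrak c\subseteq\mathfrak c$. Lemmas~\ref{lem:limit} and
\ref{lem:onepar} and the continuity of $\exp$ show that $\mathfrak c$ is
closed.

Let $x,y\in\mathfrak c$, $z:=x+y$ and $\beta(t):=\exp(tx)\exp(ty)$. The paths
$\sigma_n(t):=\beta(t/n)^n$ have lifts by Lemma~\ref{lem:group}, and they
converge uniformly to $\gamma_z$. By \eqref{eq:log},
\[\delta\sigma_n(t)=\frac1n\sum_{k=0}^{n-1}
\Ad\big(\beta(t/n)^k\big)^{-1}(\delta\beta)(t/n).\]
We claim that $\gamma_z(-kt/n)\beta(t/n)^k\to\one$ as $n\to\infty$, uniformly
in $t\in[0,1]$ and $0\le k<n$. For large $k$ this element is close to $\one$
because $\beta(t/n)^k=\sigma_k(kt/n)$. For each of the finitely many remaining
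$k$, we use that $t/n\to0$.

Since $\Ad(\gamma_z(r))z=z=\delta\beta(0)$, all terms of the sum converge
uniformly to $z$, and so does their average. Lemma~\ref{lem:limit} now gives
$z\in\mathfrak c$.

Finally, conjugation by $e^{s\br(x)}$ shows that
$\Ad(\exp sx)y\in\mathfrak c$. Differentiating in $s=0$, we obtain
$[x,y]\in\mathfrak c$.
\end{proof}

\section{Weak solutions and covariance}\label{sec:4}

Throughout this section all operators $\rho(x)$ are assumed to be essentially
skew-adjoint. We fix a path $\gamma$ and put
\[\eta:=\delta\gamma,\qquad\xi:=\delta^r\gamma,\qquad
y^t:=\Ad(\gamma(t))y\quad(y\in\g).\]

\begin{defn}
Let $\cT$ be a subspace with $\cD\subseteq\cT\subseteq\cD^1$. A
\emph{$\cT$-solution} is a bounded, weakly continuous map
$u\colon[0,1]\to\cH$ such that
\begin{equation}\label{eq:weak}
\la u(t)-u(0),w\ra=-\int_0^t\la u(r),\br(\xi(r))w\ra\,dr
\qquad(w\in\cT,\ 0\le t\le1).
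\end{equation}
\end{defn}

Such solutions always exist, and the difficulty is to show that their norm is
constant. The regularization we use for this is inspired by Nelson's Laplacian
\cite{Nel59} and by the resolvent technique of Faris and Lavine \cite{FL74}.
Here the Laplacian is transported along $\gamma$, which makes commutator
estimates unnecessary.

\begin{thm}\label{thm:weak}
Suppose that, for every $y\in\g$ and every $\cT$-solution $u$, the map
$t\mapsto e^{\br(y^t)}u(t)$ is a $\cT$-solution. Then $\gamma$ has a lift.
\end{thm}

\begin{proof}
{\bf Step 1:} \emph{For $t_0\in[0,1]$ and $h\in\cH$ there is a solution with
$u(t_0)=h$.} Put $\xi_n(t):=\xi(\lfloor nt\rfloor/n)$. Define $u_n$ by
$u_n(t_0)=h$ and
\[u_n(t)=e^{(t-t')\br(\xi(k/n))}u_n(t')\quad\text{for }
t,t'\in[k/n,(k+1)/n].\]
Then $\|u_n(t)\|=\|h\|$, and $u_n$ satisfies \eqref{eq:weak} with $\xi_n$ in
place of $\xi$. For each $w\in\cD$, the functions $\la u_n,w\ra$ thus have a
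common Lipschitz constant. A diagonal subsequence converges weakly at all
rational $t$, hence at all $t$. By dominated convergence, the limit is a
solution.

{\bf Step 2:} Let $\cA$ be the algebra of all uniformly bounded families
$(A(t))_{0\le t\le1}$ of operators on $\cH$ for which $Au$ is a solution
whenever $u$ is. By dominated convergence, $\cA$ is closed under pointwise
strong limits of uniformly bounded sequences. By assumption it contains the
families $e^{s\br(y^t)}$, $s\in\R$. Every bounded continuous function $f$ on
$\R$ is the pointwise limit of a uniformly bounded sequence of trigonometric
polynomials. Therefore $f(i\br(y^t))$ belongs to $\cA$.

{\bf Step 3:} \emph{There is a sequence $(y_k)_{k\ge1}$ in $\g$ with
$\sum_kp(y_k)^2<\infty$ for every continuous seminorm $p$, such that for every
$t\in[0,1]$}
\begin{equation}\label{eq:expand}
\eta(t)=\sum_kc_k(t)y_k\quad\text{with }c_k(t)\in\R,\quad\sum_kc_k(t)^2\le4.
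\end{equation}
We list $\eta(0)$ and then, in order of increasing $j\ge1$, the elements
\[y_{j,l}:=2^{j/4}\big(\eta((l+1)2^{-j})-\eta(l2^{-j})\big),
\qquad0\le l<2^j.\]
As $\eta$ is smooth, $p(y_{j,l})\le C_p2^{-3j/4}$, which gives the square
summability. Let $0=t_0,t_1,t_2,\dots$ be the partial sums of a binary
expansion of $t$. Then
$\eta(t)=\eta(0)+\sum_{j\ge1}(\eta(t_j)-\eta(t_{j-1}))$, and the $j$-th term
is either $0$ or of the form $2^{-j/4}y_{j,l}$. Since
$1+\sum_{j\ge1}2^{-j/2}<4$, this proves \eqref{eq:expand}.

{\bf Step 4:} For $m\in\N$ put
\[N_m(t):=\sum_{k=1}^mf_m\big(i\br(y_k^t)\big),\qquad f_m(s):=\min(s^2,m).\]
Then $N_m\in\cA$, $0\le N_m\le m^2$ and $N_m\le N_{m+1}$. For $\eps>0$,
polynomial approximation on $[0,m^2]$ shows that $(1+\eps N_m)^{-1}\in\cA$.
These operators decrease with $m$. For every $t$ they therefore converge
strongly to an operator $0\le A_\eps(t)\le1$, and $A_\eps\in\cA$.

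For $h\in\cH$, $h_m:=(1+\eps N_m(t))^{-1}h$ and $l\le m$ we have
\[\eps\la N_l(t)h_m,h_m\ra\le\eps\la N_m(t)h_m,h_m\ra\le\la h,h_m\ra\le\|h\|^2.\]
Let first $m$ and then $l$ tend to $\infty$. We find that $A_\eps(t)h$ lies in
the domain of each $\br(y_k^t)$, with
\begin{equation}\label{eq:reg}
\sum_k\|\br(y_k^t)A_\eps(t)h\|^2\le\eps^{-1}\|h\|^2.
\end{equation}
On the other hand, $1-(1+\eps N_m)^{-1}\le\eps N_m$ gives, for $w\in\cD$,
\[\|w-A_\eps(t)w\|^2\le\la(1-A_\eps(t))w,w\ra
\le\eps\sum_k\|\rho(y_k^t)w\|^2.\]
The sum is finite by Step~3. Hence $A_\eps(t)\to\one$ strongly as $\eps\to0$,
for every $t$.

{\bf Step 5:} \emph{Every solution $u$ has constant norm.} Consider the
solution $u_\eps:=A_\eps u$. By \eqref{eq:expand} we have
$\xi(t)=\sum_kc_k(t)y_k^t$, so \eqref{eq:reg} yields
\[|\la u_\eps(t),\rho(\xi(t))w\ra|\le2\eps^{-1/2}\sup_r\|u(r)\|\cdot\|w\|
\qquad(w\in\cD).\]
Thus $u_\eps(t)\in\dom\rho(\xi(t))^*=\dom\br(\xi(t))$, and $u_\eps$ is
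Lipschitz in norm by \eqref{eq:weak}. Its difference quotients at $t$ are
bounded, and they converge to $\br(\xi(t))u_\eps(t)$ when paired with elements
of $\cD$. Hence they converge weakly. It follows that
\[\frac{d}{dt}\|u_\eps(t)\|^2
=2\operatorname{Re}\la\br(\xi(t))u_\eps(t),u_\eps(t)\ra=0.\]
For $\eps\to0$ we obtain $\|u(t)\|=\|u(0)\|$.

{\bf Step 6:} By Steps~1 and~5 there are unitary operators $U(t)$ such that
the solutions are precisely the maps $t\mapsto U(t)h$, $h\in\cH$. This family
is weakly, hence strongly, continuous. Our assumption now says that
$e^{s\br(y^t)}U(t)=U(t)e^{s\br(y)}$ for all $s$ and $y$. So $U(t)$ implements
$\gamma(t)$. For $w,w'\in\cD$ we conclude that
\[-\la U(r)w,\rho(\xi(r))w'\ra=\la U(r)\rho(\eta(r))w,w'\ra,\]
which turns \eqref{eq:weak} into \eqref{eq:lift}.
\end{proof}

The idea of deriving integrability from covariance goes back to
\cite{FSSS72,JM84} in finite dimensions. For Banach--Lie groups it was carried
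out in \cite[Thm.~1]{Me11}.

\begin{thm}[Covariance Criterion]\label{thm:cov}
If every element of $\g$ is covariant, then every path has a lift. In
particular, $\rho$ is integrable if $G$ is $1$-connected.
\end{thm}

\begin{proof}
We verify the hypothesis of Theorem~\ref{thm:weak} for $\cT=\cD^1$. Fix
$y\in\g$ and put $H(t,r):=\gamma(t)\gamma_y(-r)\gamma(t)^{-1}$. For each $t$,
this is the one-parameter group of $-y^t$, so it has the lift
$e^{-r\br(y^t)}$. The curve $c(t):=H(t,1)$ satisfies
$\delta c=\Ad(c)^{-1}\xi-\xi$, and $V(t):=e^{-\br(y^t)}$ implements $c(t)$.
For $w\in\cD^1$, Lemma~\ref{lem:var} therefore gives
\[(Vw)'=V\br(\Ad(c)^{-1}\xi-\xi)w=\br(\xi)Vw-V\br(\xi)w.\]
Let $u$ be a $\cD^1$-solution. It is bounded and weakly continuous, and
$V(t)w\in\cD^1$ is an admissible test vector. Hence the product rule applies:
\[\frac{d}{dt}\la u,Vw\ra=-\la u,\br(\xi)Vw\ra+\la u,(Vw)'\ra
=-\la V^{-1}u,\br(\xi)w\ra.\]
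This shows that $V^{-1}u$ is a $\cD^1$-solution. The last assertion follows
from Proposition~\ref{prop:lift}.
\end{proof}

\section{Quasi-analytic vectors and one-parameter groups}\label{sec:5}

In this section and the next we abbreviate $\rho(D)w$ to $Dw$, and we no longer
assume essential skew-adjointness. We fix an exponentiable element $x\in\g$
and extend $\alpha_s:=\Ad(\gamma_x(s))$ to a $*$-automorphism of $U_\C(\g)$.
Since $\rho$ is continuous, the curves $s\mapsto\alpha_s(D)w$ are smooth, and
\begin{equation}\label{eq:alpha}
\frac{d}{ds}\alpha_s(D)w=[x,\alpha_s(D)]w=\alpha_s([x,D])w.
\end{equation}

If $v$ is quasi-analytic for $x$, the vector $Dv$ need not be
(Example~\ref{ex:diff}). Nevertheless, the products in the opposite order can
be controlled. We achieve this by averaging over the one-parameter group, with
the cutoff functions of Ehrenpreis (cf.\ \cite[Sect.~1.4]{Ho90}).

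\begin{lem}\label{lem:key}
Let $v\in\cD$ be a unit vector and $a_n:=\|x^nv\|^{1/n}$. For $D\in U_\C(\g)$
and $T>0$ there is a constant $C$ with
\[\|\alpha_s(D)x^nv\|\le C^n(n+a_{2n})^n\qquad(|s|\le T,\ n\ge1).\]
\end{lem}

\begin{proof}
Put $E:=D^*D$ and $g_{j,k}(s):=\la\alpha_s(E)x^jv,x^kv\ra$. By
\eqref{eq:alpha} we have $g_{j+1,k}=-g_{j,k}'-g_{j,k+1}$. Iterating this
relation, we obtain
\begin{equation}\label{eq:g}
\|\alpha_s(D)x^nv\|^2=g_{n,n}(s)
=(-1)^n\sum_{j=0}^n\binom nj\,g_{0,2n-j}^{(j)}(s).
\end{equation}
For $|s|\le T+1$ and $1\le k\le2n$,
\[|g_{0,k}(s)|\le\|\alpha_s(E)v\|\,\|x^kv\|\le C_0a_{2n}^k,\]
where $C_0$ does not depend on $k$ and $n$.

Choose $0\le\varphi\in C_c^\infty((-\frac12,\frac12))$ with $\int\varphi=1$,
and put $c:=\int|\varphi'|$. Let $\chi_n$ be the convolution of the indicator
function of $[-T-\frac12,T+\frac12]$ with $n$ copies of $n\varphi(n\,\cdot)$.
Then $\chi_n\ge0$ is supported in $[-T-1,T+1]$ and equals $1$ on $[-T,T]$.
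Moreover, $|\chi_n^{(j)}|\le(cn)^j$ for $0\le j\le n$. We integrate
\eqref{eq:g} against $\chi_n$ and move all derivatives onto $\chi_n$. As
$g_{n,n}\ge0$, this gives
\begin{align*}
\int_{-T}^T\|\alpha_s(D)x^nv\|^2\,ds
&\le(2T+2)C_0\sum_{j=0}^n\binom nj(cn)^ja_{2n}^{2n-j}\\
&\le(2T+2)C_0\,(cn+a_{2n})^{2n}.
\end{align*}
The same estimate, with another constant $C_0$, holds for $[x,D]$. In view of
\eqref{eq:alpha}, we have thus bounded the $L^2$-norms on $[-T,T]$ of
$F(s):=\alpha_s(D)x^nv$ and of $F'$. The assertion follows from
$\sup\|F\|\le(2T)^{-1/2}\|F\|_{L^2}+(2T)^{1/2}\|F'\|_{L^2}$.
\end{proof}

\begin{thm}\label{thm:qa}
If $x$ is exponentiable and $\cD$ is generated by vectors that are
quasi-analytic for $x$, then $x$ is covariant.
\end{thm}

\begin{proof}
The operator $\rho(x)\oplus(-\rho(x))$ has equal deficiency indices. Hence it
has a skew-adjoint extension $X$ on $\cK:=\cH\oplus\cH$. We identify $\cH$
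with the first summand and put $V_t:=e^{tX}$.

Let $v\in\cD$ be a unit vector that is quasi-analytic for $x$. For
$D\in U_\C(\g)$ consider the curve $F_D(t):=V_t\,\alpha_{-t}(D)v$ in $\cK$.
For $w\in\cD$, \eqref{eq:alpha} gives
\[\frac{d}{dt}V_t\,\alpha_{-t}(D)w
=V_t\big(x\alpha_{-t}(D)-[x,\alpha_{-t}(D)]\big)w=V_t\,\alpha_{-t}(D)xw.\]
Therefore $F_D^{(n)}(t)=V_t\,\alpha_{-t}(D)x^nv$. By Lemmas~\ref{lem:key} and
\ref{lem:seq}, these derivatives satisfy the bounds of Theorem~\ref{thm:DC} on
every interval $[-T,T]$, with $b_n=n+a_{2n}$.

Let $z\in\g$. The derivatives at $0$ of the curve $(F_D,F_{zD})$ in
$\cK\oplus\cK$ are the pairs $(Dx^nv,zDx^nv)$, which lie in the graph of
$\rho(z)$. We apply Theorem~\ref{thm:DC} to the scalar product of this curve
with an arbitrary vector orthogonal to the graph. It follows that the whole
curve lies in the closure of the graph, i.e., in the graph of $\br(z)$.

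For fixed $t$, the vectors $\alpha_{-t}(D)v$ span $\cD$ as $D$ and $v$ vary.
We have thus shown that
\[V_tw\in\dom\br(z)\subseteq\cH,\qquad\br(z)V_tw=V_t\rho(\alpha_{-t}z)w
\qquad(w\in\cD,\ z\in\g,\ t\in\R).\]
In particular, the group $(V_t)$ preserves $\cH$. By \eqref{eq:impl},
$V_t|_\cH$ implements $\gamma_x(t)$, and \eqref{eq:lift} holds because $X$
extends $\rho(x)$. Now Lemma~\ref{lem:onepar} applies.
\end{proof}

\section{Uniformly quasi-analytic vectors}\label{sec:6}

In this section no assumption is made on $G$. For a unit vector $v\in\cD$ and
a compact subset $K\subseteq\g$, we consider the non-decreasing sequence
\[a_n(K):=\max\Big(1,\ \sup_{x\in K}\|x^nv\|^{1/n}\Big).\]
We need two classical inequalities for a polynomial $P$ of degree at most $m$
with $|P|\le1$ on $[-1,1]$. Bernstein's inequality asserts that
$|P'(0)|\le m$, and Chebyshev's inequality bounds the coefficient of $s^m$ by
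$2^m$. Both carry over to $\cH$-valued polynomials by duality.

\begin{lem}\label{lem:inv}
For every compact $K\subseteq\g$ and $d\ge0$ there are a compact
$K'\subseteq\g$ and a constant $C$ such that
\[\|x^nz_1\cdots z_dv\|\le C^na_{2^dn}(K')^n\qquad
(x,z_1,\dots,z_d\in K,\ n\ge1).\]
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put $z:=z_1$ and
$w:=z_2\cdots z_dv$. In $U_\C(\g)$ we have
\[x^{2n}z=zx^{2n}+\frac{d}{ds}\Big|_{s=0}(x+s[x,z])^{2n}.\]
Since $\|x^nzw\|^2=|\la x^{2n}zw,zw\ra|$, Bernstein's inequality yields
\[\|x^nzw\|^2\le\|z^2w\|\,\|x^{2n}w\|
+2n\|zw\|\max_{|s|\le1}\|(x+s[x,z])^{2n}w\|.\]
The factors $\|zw\|$ and $\|z^2w\|$ are bounded because $\rho$ is continuous.
It remains to apply the induction hypothesis, with exponent $2n$, to the
compact set $\{x+s[x,z]\colon x,z\in K,\ |s|\le1\}\supseteq K$.
\end{proof}

\begin{thm}\label{thm:unif}
If $\cD$ is generated by uniformly quasi-analytic vectors, then every $\rho(x)$
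is essentially skew-adjoint and every path has a lift.
\end{thm}

\begin{proof}
The space $\cD$ is spanned by the vectors $w=z_1\cdots z_dv$, where $z_j\in\g$
and $v$ is a uniformly quasi-analytic unit vector. By Lemmas~\ref{lem:inv} and
\ref{lem:seq}, each such $w$ is quasi-analytic for every $x$. Nussbaum's
Theorem \cite{Nu65} asserts that a symmetric operator with a total set of
quasi-analytic vectors is essentially selfadjoint. This proves the first
claim.

We now verify the hypothesis of Theorem~\ref{thm:weak} for $\cT=\cD$, in the
notation of Section~\ref{sec:4}. Let $u$ be a $\cD$-solution, $y\in\g$,
$\tau\in[0,1]$, and let $w$ be as above. The operators $\br(y^t)$ have the
common core $\cD$, on which they depend continuously on $t$. Hence
$e^{s\br(y^t)}$ is strongly continuous in $t$
(\cite[Thms.~VIII.21, VIII.25]{RS80}). We put
\[f(s):=\la u(\tau),e^{s\br(y^\tau)}w\ra-\la u(0),e^{s\br(y)}w\ra
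+\int_0^\tau\la u(t),e^{s\br(y^t)}\xi(t)w\ra\,dt.\]
Apply Lemma~\ref{lem:inv} to a compact set containing $z_1,\dots,z_d$ and all
$y^t$ and $\xi(t)$. It shows that $f$ is smooth, with
$|f^{(n)}|\le C^na_{2^{d+1}n}(K')^n$ for some $C$, some compact $K'$ and all
$n\ge1$.

By \eqref{eq:log}, the curve $(y^t)^nw$ in $\cD$ has the derivative
$[\xi(t),(y^t)^n]w$. Hence
\[\frac{d}{dt}\la u(t),(y^t)^nw\ra=-\la u(t),(y^t)^n\xi(t)w\ra,\]
which means that $f^{(n)}(0)=0$ for all $n\ge0$. Theorem~\ref{thm:DC} gives
$f=0$. The relation $f(-1)=0$ is \eqref{eq:weak} for the map
$t\mapsto e^{\br(y^t)}u(t)$ and the test vector $w$. By linearity it holds for
all $w\in\cD$.
\end{proof}

\begin{lem}\label{lem:baire}
Suppose that $\g$ is Mackey complete and that the unit vector $v$ is analytic
for every $x\in\g$. Then $a_n(K)=O(n)$ for every compact $K$. In particular,
$v$ is uniformly quasi-analytic.
\end{lem}

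\begin{proof}
Let $B$ be the closed absolutely convex hull of $K$. By Mackey completeness,
$B$ is the unit ball of a Banach space $\g_B$ which embeds continuously into
$\g$ (\cite[Thm.~2.14]{KM97}). This space is the union of the closed sets
\[\{x\in\g_B\colon\|x^nv\|\le k^nn!\text{ for all }n\ge1\},\qquad k\in\N.\]
By Baire's Theorem, one of them contains a ball $x_0+\eps B$. For $x\in B$,
Chebyshev's inequality applied to $s\mapsto(x_0+s\eps x)^nv$ yields
$\|x^nv\|\le(2k/\eps)^nn!$.
\end{proof}

\section{The integrability theorems}\label{sec:7}

We can now combine the preceding results.

\begin{thm}[Integrability of representations]\label{thm:IR}
Let $G$ be a $1$-connected Lie group and $(\rho,\cD)$ a continuous
$*$-representation of $\g$. Let $S$ be the set of all $x\in\g$ such that $\cD$
is generated by the vectors that are quasi-analytic for $x$. Assume one of the
following:
\begin{description}
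\item[\rm(a)] $S=\g$ and every element of $\g$ is exponentiable.
\item[\rm(b)] $G$ has the Trotter property and $S$ generates a dense Lie
subalgebra of $\g$.
\item[\rm(c)] $\cD$ is generated by uniformly quasi-analytic vectors.
\end{description}
Then all operators $\rho(x)$, $x\in\g$, are essentially skew-adjoint, and there
is a unique unitary representation $(\pi,\cH)$ of $G$ with
$\cD\subseteq\cH^\infty$ and $\dd\pi(x)|_\cD=\rho(x)$ for $x\in\g$.
\end{thm}

\begin{proof}
In cases (a) and (b), the elements of $S$ are covariant by
Theorem~\ref{thm:qa}. Using Proposition~\ref{prop:trotter} in case (b), we
conclude that all elements of $\g$ are covariant. Thus every path has a lift
by Theorem~\ref{thm:cov}. In case (c) we use Theorem~\ref{thm:unif} instead.
Now Proposition~\ref{prop:lift} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The GNS construction provides a $*$-representation
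$(\rho_\lambda,\cD_\lambda)$, generated by a vector $v$ with
$\lambda(D)=\la\rho_\lambda(D)v,v\ra$. It is continuous because $\lambda$ is
continuous and
\[\|\rho_\lambda(x_1\cdots x_nD)v\|^2
=(-1)^n\lambda(D^*x_n\cdots x_1x_1\cdots x_nD).\]
Since $\|\rho_\lambda(x)^nv\|^2=|\lambda(x^{2n})|$, each hypothesis of the Main
Theorem implies the corresponding hypothesis of Theorem~\ref{thm:IR}. This
proves the existence of $\pi$.

Suppose that also $\lambda(D)=\la\dd\pi'(D)v',v'\ra$ for a smooth vector $v'$
of a unitary representation $\pi'$. Then
$\rho_\lambda(D)v\mapsto\dd\pi'(D)v'$ is an isometric embedding of
$\g$-modules. By the second part of Proposition~\ref{prop:lift}, its
continuous extension intertwines $\pi$ and $\pi'$. Hence
$\la\pi'(g)v',v'\ra=\la\pi(g)v,v\ra$.
\end{proof}

\begin{cor}\label{cor:analytic}
Let $G$ be a $1$-connected Lie group which has an exponential function or
whose Lie algebra is Mackey complete. Then every positive analytic functional
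on $U_\C(\g)$ is integrable. Likewise, a continuous $*$-representation is
integrable if it is generated by vectors that are analytic for every $x\in\g$.
\end{cor}

\begin{proof}
The second assertion follows from Theorem~\ref{thm:IR}(a), respectively from
Lemma~\ref{lem:baire} and Theorem~\ref{thm:IR}(c). If $\lambda$ is analytic,
then $|\lambda(x^{2n})|\le C_x^{2n}(2n)!\le(2C_x)^{2n}(n!)^2$ for $n\ge1$. So
the GNS vector is analytic for every $x$, and the first assertion follows from
the second.
\end{proof}

\begin{rem}
Let $\g$ be Mackey complete and $\lambda$ positive and analytic. By
Lemmas~\ref{lem:baire} and \ref{lem:inv}, every $w\in\cD_\lambda$ is analytic
for every $x\in\g$. If $\g$ is Fr\'echet, \cite[Prop.~4.10]{Ne11} then shows
that $\sum_n\rho_\lambda(x)^nw/n!$ converges on a $0$-neighborhood. Thus
$\cD_\lambda$ consists of analytic vectors for $\rho_\lambda$, as in the
Banach case \cite[Cor.~6.11]{Ne11}.
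\end{rem}

\begin{ex}\label{ex:diff}
Let $G$ be the universal covering group of $\Diff_+(\mathbb S^1)$. It has the
Trotter property, but it is not locally exponential, hence not BCH. Consider
\[x_1:=\partial_\theta,\qquad x_2:=(\cos\theta+\cos2\theta)\,\partial_\theta.\]
The span of the elements $(\ad x_1)^jx_2$ contains
$\cos(k\theta)\partial_\theta$ and $\sin(k\theta)\partial_\theta$ for $k=1,2$.
So $x_1$ and $x_2$ generate the dense subalgebra of vector fields with
trigonometric polynomial coefficients. A continuous positive functional is
therefore integrable if \eqref{eq:C} holds for $x_1$ and $x_2$.

In the natural representation on half-densities, the constant function $v=1$
is analytic for $x_1$ and $x_2$. However, $\rho(f\partial_\theta)v=\pm f'/2$
is not quasi-analytic for $x_1$ if $f$ is a non-zero function vanishing on an
interval. Hence quasi-analyticity for a given element does not pass from $v$
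to the module that $v$ generates.
\end{ex}

\subsection*{Sharpness of the growth condition}

Let $(M_n)$ be positive, with $M_0=1$ and $(M_n/n!)$ log-convex. By the Main
Theorem, bounds of the form $|\lambda(x^n)|\le C_x^{n+1}M_n$ imply
integrability when $\sum_nM_n^{-1/n}=\infty$ and $G$ has an exponential
function. An example is $M_n=n!\,(\log(n+e))^n$. For all other sequences this
fails already in dimension three. The construction is a variant of Nelson's
example \cite{Nel59} of operators on a covering space.

\begin{prop}
Let $(M_n)$ be as above with $\sum_nM_n^{-1/n}<\infty$, and let
$G=\SU_2(\C)$. Then there is a positive functional $\lambda$ on $U_\C(\g)$
which is not integrable and satisfies
$|\lambda(x^n)|\le C^{n+1}\|x\|^nM_n$ for all $x$ and $n$.
\end{prop}

\begin{proof}
Let $C^M$ be the class of smooth functions whose derivatives of order $n$ are
locally bounded by $C^{n+1}M_n$. It contains the real analytic functions and
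is stable under products and composition (see \cite{BM04}). Since
$\sum_nM_n^{-1/n}<\infty$, it contains a non-zero function $\psi$ on $\R$ with
support in $(\frac12,1)$ (\cite[Sect.~1.3]{Ho90}).

The manifold $\Sigma:=\{(g,\zeta)\in G\times\C\colon\zeta^2=g_{11}\ne0\}$ is a
double cover of an open subset of $G$. Haar measure and the left invariant
vector fields lift to $\Sigma$, and we obtain a $*$-representation $\rho$ on
$C_c^\infty(\Sigma)$. Put
\[v(g,\zeta):=\zeta\,\psi(|g_{11}|^2),\qquad\lambda(D):=\la\rho(D)v,v\ra.\]
The function $v$ has compact support and is of class $C^M$, and the local flow
$(p,t,x)\mapsto p.\exp(tx)$ is real analytic. By compactness,
$|\rho(x)^nv|\le C^{n+1}M_n$ for $\|x\|\le1$. This gives the estimate for
$\lambda$.

For $h:=\operatorname{diag}(i,-i)$ we have $(g\exp th)_{11}=e^{it}g_{11}$, so
that $\rho(h)v=\frac i2v$. With $H:=-ih\in U_\C(\g)$ it follows that
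$\lambda(H^2-H)=-\frac14\|v\|^2<0$. In every continuous unitary representation
of $G$, the selfadjoint operator corresponding to $H$ has integral spectrum
because $\exp(2\pi h)=\one$. So integrable functionals are non-negative on
$H^2-H$.
\end{proof}

\begin{prob}\label{prob}
Does Theorem~\ref{thm:IR}(a) remain true if some elements of $\g$ are not
exponentiable? Can the Trotter property in Theorem~\ref{thm:IR}(b) be replaced
by the existence of an exponential function? Our proofs use the one-parameter
groups in Lemma~\ref{lem:key} and Theorem~\ref{thm:cov}, and the Trotter
formula only to show that sums of covariant elements are covariant. We know of
no counterexample to either statement.
\end{prob}

\end{document}
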